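# A short first-order proof of Sun's theorem on the Kaufmann–Clote question

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sun proved that every countable model of $\mathrm B\Sigma_{n+2}$ has a proper $\Sigma_{n+2}$-elementary end extension satisfying $\mathrm B\Sigma_{n+1}$. We prove this by a Henkin construction based on two short lemmas. The proof treats all $n$ at once. It uses no second-order arithmetic, conservation theorem, ultrapower or arithmetized completeness theorem.

## 1. Introduction

Paris and Kirby [9] proved that a countable model of $\mathrm I\Delta_0$ satisfies $\mathrm B\Sigma_{n+2}$ if and only if it has a proper $\Sigma_{n+2}$-elementary end extension. Clote [1], following a question of Kaufmann [7] in set theory, asked whether the extension can be made to satisfy $\mathrm B\Sigma_{n+1}$; see also [2, Problem 33]. Partial answers are due to Clote [1] and to Cornaros and Dimitracopoulos [3]. The set-theoretic question has a negative answer, by McKenzie [8]. Sun [12] answered the arithmetic question positively.

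**Theorem 1 (Sun).** *For every $n\in\mathbb N$, every countable model $M\models\mathrm B\Sigma_{n+2}$ has a proper $\Sigma_{n+2}$-elementary end extension $K\models\mathrm B\Sigma_{n+1}$.*

**Previous proofs.** The only earlier proofs we know are the two in [12]. Both proceed in three steps:

1. Expand $M$ to a model of $\mathrm{WKL}_0+\mathrm B\Sigma^0_2$ containing the $\Sigma_n$-definable sets, by quoting Hájek's $\omega$-extension theorem [4].
2. Form a second-order restricted ultrapower and analyse it with a restricted Łoś theorem.
3. Return to level $n$ by transferring instances of comprehension to the ultrapower.

To obtain collection in step 2, the first proof, suggested by Wong, uses an iterated arithmetized completeness theorem and a second, coded ultrapower. The second proof derives a choice lemma from $\mathrm{WKL}_0$ and uses it to meet the collection axioms one by one.

**What is new.** We work directly with definable sets of tuples in $M$. The key observation is that one first-order property of such sets, *semilowness*, is all the construction needs. It lets us keep new elements above $M$, and it can be preserved when a witness is added. The model $K$ is the set of Henkin witnesses inside an ordinary elementary extension of $M$.

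Steps 1 and 3 disappear, and step 2 is replaced by compactness and the Tarski–Vaught test. Beyond these two tools, we quote only the three textbook facts in Section 2. The whole proof is in Sections 3 and 4. Section 5, which is not needed for Theorem 1, obtains two companion theorems of [12] from the same construction.

**Credit.** Semilow subsets of $\mathbb N$ are due to Soare; see [11]. Lemma 2 uses the greedy idea of the Jockusch–Soare low basis theorem [6], which also underlies Hájek's theorem. We apply it to a set of tuples rather than a class of oracles, so we need neither relativized computations nor preservation of collection in an expanded language. The idea that bounded $\Pi_{n+1}$ choice yields collection comes from Sun's second proof. Lemma 3(b) is the usual pigeonhole step in end extension constructions, as in [9].

## 2. Conventions

As usual, $\mathrm B\Sigma_k$ is $\mathrm I\Delta_0$ together with the scheme
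$$\forall y{<}a\,\exists z\,\sigma\ \to\ \exists b\,\forall y{<}a\,\exists z{<}b\,\sigma\qquad(\sigma\in\Sigma_k).$$

Fix $n$ and a countable $M\models\mathrm B\Sigma_{n+2}$. Formulas may contain parameters from $M$. A *$\Sigma_{n+1}$ family* is a family $(U_u)_{u\in M}$ of subsets of some $M^k$ such that the relation $\bar x\in U_u$ is $\Sigma_{n+1}$. We write $\operatorname{pr}$ for the projection that forgets the last coordinate.

We use the following standard facts [5, Chapter I, §§1–2].

* **(F1)** For $k\le n+2$, the $\Sigma_k$ relations on $M$ are closed under $\wedge$, $\vee$ and bounded quantification. So are the $\Pi_k$ relations.
* **(F2)** $M\models\mathrm I\Sigma_{n+1}$, and every nonempty $\Delta_{n+2}$ subset of $M$ has a least element.
* **(F3)** For each $k$ there is a *universal* $\Sigma_{n+1}$ family $(W_e)$ of subsets of $M^k$. That is, every $\Sigma_{n+1}$ family of subsets of $M^k$ has the form $(W_{\langle p,u\rangle})_{u\in M}$ for some $p\in M$.

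Binary strings are those coded in $M$. We code $s$ by the number with binary expansion $1s$, so on strings of a given length the numerical order is the lexicographic order.

## 3. Semilow sets

**Definition.** A definable set $X\subseteq M^k$ is *semilow* if $\{u: X\cap U_u=\emptyset\}$ is $\Delta_{n+2}$ for every $\Sigma_{n+1}$ family $(U_u)$ of subsets of $M^k$.

The set $M$ is semilow, since "$U_u=\emptyset$" is $\Pi_{n+1}$. Moreover:

> **(S)** If $X$ is semilow and $U$ is $\Sigma_{n+1}$, then $X\cap U$ and $X\times M$ are semilow.

To see this, apply the definition for $X$ to the families $(U\cap U_u)$ and $(\operatorname{pr}U_u)$.

**Lemma 2.** *Let $X\subseteq M^k$ be semilow, and let*
$$C=\{(\bar x,y)\in M^{k+1}: y<x_i\wedge\pi(\bar x,y)\},$$
*where $x_i$ is one of the variables $\bar x$ and $\pi$ is $\Pi_{n+1}$. If $X\subseteq\operatorname{pr}C$, then there is a semilow $Y\subseteq C$ with $\operatorname{pr}Y=X$.*

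*Proof.* Let $(W_e)$ be universal for $M^{k+1}$. We go through the sets $W_e$ in order, deleting each one from $C$ if what remains still covers $X$.

Formally, for a binary string $s$ put
$$C_s=C\setminus\bigcup\{W_e: e<|s|,\ s(e)=0\},$$
and call $s$ *safe* if $X\subseteq\operatorname{pr}C_s$. The relation $\bar x\notin\operatorname{pr}C_s$ says
$$\forall y{<}x_i\ \bigl(\neg\pi(\bar x,y)\ \vee\ \exists e{<}|s|\,(s(e)=0\wedge(\bar x,y)\in W_e)\bigr),$$
which is $\Sigma_{n+1}$ by (F1). Since $X$ is semilow, safety is $\Delta_{n+2}$.

For each $m\in M$, the string of $m$ ones is safe. So by (F2) there is a least safe string $s_m$ of length $m$. Safety is preserved by truncating and by appending ones. Hence $s_l$ is an initial segment of $s_m$ whenever $l\le m$. Put
$$E=\{e: s_{e+1}(e)=0\},\qquad Y=\bigl((X\times M)\cap C\bigr)\setminus\bigcup_{e\in E}W_e .$$
The relation $s=s_m$ is $\Delta_{n+2}$ by (F1). Thus $E$ and its complement are both $\Sigma_{n+2}$, so $E$ is $\Delta_{n+2}$.

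*We have $\operatorname{pr}Y=X$.* Otherwise some $\bar x\in X$ satisfies
$$\forall y{<}x_i\ \exists e\ \bigl(\neg\pi(\bar x,y)\vee(e\in E\wedge(\bar x,y)\in W_e)\bigr).$$
By $\mathrm B\Sigma_{n+2}$, the witnesses $e$ can be found below some $m$. Then $\bar x\notin\operatorname{pr}C_{s_m}$, contradicting the safety of $s_m$.

*The set $Y$ is semilow.* If $e\in E$, then $Y\cap W_e=\emptyset$. Conversely, suppose $Y\cap W_e=\emptyset$. Then $Y\subseteq C_{s_e0}$, and $\operatorname{pr}Y=X$, so $s_e0$ is safe. Hence $s_{e+1}=s_e0$ and $e\in E$. Therefore
$$\{e: Y\cap W_e=\emptyset\}=E.$$
This set is $\Delta_{n+2}$, so $Y$ is semilow by (F3). ∎

## 4. The construction

Use the variables $x_0,\dots,x_{k-1}$ for the coordinates of $M^k$, where $k\ge1$.

* A set $X\subseteq M^k$ is *large* if $x_0$ is unbounded on $X$.
* A *condition* is a large semilow set.
* A condition $Y\subseteq M^l$ *extends* a condition $X\subseteq M^k$ if $l\ge k$ and $Y\subseteq X\times M^{l-k}$.
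* A condition $X\subseteq M^k$ *forces* a formula $\psi(x_0,\dots,x_{k-1})$ if every tuple in $X$ satisfies $\psi$ in $M$.

Call a formula $\varphi(\bar x,y)$ *eligible* if it is $\Sigma_{n+1}$, or has the form $y<x_i\wedge\pi(\bar x,y)$ with $\pi\in\Pi_{n+1}$.

**Lemma 3.** *Let $X\subseteq M^k$ be a condition.*

*(a) For each eligible $\varphi$, some extension of $X$ forces $\exists y\,\varphi(\bar x,y)\to\varphi(\bar x,x_j)$ for some $j$.*

*(b) For each $i\in\mathbb N$ and $a\in M$, some extension of $X$ either forces $x_i\ge a$, or forces $x_i=b$ for some $b\in M$.*

*Proof.* By (S) we may add coordinates to $X$, so assume that the given variables $\bar x$ or $x_i$ are among $x_0,\dots,x_{k-1}$.

For any $\Sigma_{n+1}$ set $U\subseteq M^k$, we can shrink $X$ to a condition contained in $U$ or disjoint from $U$. Take $X\cap U$ if it is large. Otherwise take $X\cap\{x_0>d\}$, where $d$ bounds $x_0$ on $X\cap U$.

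(a) By (F1), $\exists y\,\varphi$ defines a $\Sigma_{n+1}$ or a $\Pi_{n+1}$ set. So we may assume that $X$ forces $\neg\exists y\,\varphi$ or forces $\exists y\,\varphi$. In the first case we are done. In the second, there is a semilow $Y\subseteq M^{k+1}$ with $\operatorname{pr}Y=X$ all of whose members satisfy $\varphi$. If $\varphi$ is $\Sigma_{n+1}$, take $Y=\{(\bar x,y)\in X\times M:\varphi(\bar x,y)\}$ and use (S). Otherwise use Lemma 2. Then $Y$ is a condition that extends $X$ and forces $\varphi(\bar x,x_k)$.

(b) We may assume that $X$ forces $x_i\ge a$, in which case we are done, or forces $x_i<a$. In the latter case it suffices, by (S), to find $b<a$ such that $X\cap\{x_i=b\}$ is large. If there is none, then
$$\forall b{<}a\ \exists d\ \bigl[\,X\cap\{x_i=b\wedge x_0>d\}=\emptyset\,\bigr].$$
The bracketed relation is $\Delta_{n+2}$ in $\langle b,d\rangle$, because $X$ is semilow. By $\mathrm B\Sigma_{n+2}$, one $d$ works for all $b<a$. This contradicts the largeness of $X$. ∎

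**Proof of Theorem 1.** Since $M$ is countable, Lemma 3 lists countably many requirements. Starting from $X_0=M$, choose conditions $X_r\subseteq M^{k_r}$ for $r\in\mathbb N$, each extending the previous one, so that every requirement is met.

The formulas "$(x_0,\dots,x_{k_r-1})\in X_r$" for $r\in\mathbb N$, together with "$x_0>a$" for $a\in M$, are finitely satisfiable in $M$, because each $X_r$ is large. By compactness they are realized by elements $c_0,c_1,\dots$ of some $N\succ M$. Put
$$K=\{c_i:i\in\mathbb N\}.$$
Every formula forced by some $X_r$ holds of the $c_i$ in $N$. So the requirements (a) give:

> **(W)** If $\varphi$ is eligible, $\bar c\in K$ and $N\models\exists y\,\varphi(\bar c,y)$, then $N\models\varphi(\bar c,d)$ for some $d\in K$.

*End extension.* Applying (W) to $y=a$ for $a\in M$, to $y=x_i+x_j$ and to $y=x_i\cdot x_j$ shows that $K$ is a substructure of $N$ containing $M$. By the requirements (b), each $c_i$ lies in $M$ or above $M$. Since $c_0>M$, the model $K$ is a proper end extension of $M$.

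*Elementarity.* By (W) and the Tarski–Vaught test, $K\prec_{\Sigma_{n+1}}N$. Consider a sentence $\exists\bar y\,\pi(\bar y)$, where $\pi$ is $\Pi_{n+1}$ with parameters in $M$. A witness in $M$ is a witness in $N$, hence in $K$. A witness in $K$ is a witness in $N$, and then the sentence holds in $M\prec N$. Thus $M\prec_{\Sigma_{n+2}}K$. In particular $K$ satisfies the $\Pi_1$-axiomatizable theory $\mathrm I\Delta_0$.

*Collection.* Suppose $K\models\forall y{<}a\,\exists z\,\sigma(y,z)$, where $a\in K$ and $\sigma$ is $\Sigma_{n+1}$ with parameters in $K$. Then $N$ satisfies the same sentence. Otherwise (W), applied to $y<a\wedge\forall z\,\neg\sigma(y,z)$, would give a counterexample in $K$.

Since $N\models\mathrm B\Sigma_{n+1}$, there is $b\in N$ with
$$N\models\forall y{<}a\,\exists z{<}b\,\sigma(y,z).$$
By (F1) and $M\prec N$, this is a $\Sigma_{n+1}$ property of $b$, $a$ and the parameters in $N$. So by (W) we may take $b\in K$. For each $y<a$ in $K$, the $\Sigma_{n+1}$ statement $\exists z\,(z<b\wedge\sigma(y,z))$ holds in $N$, hence in $K$. Thus $K\models\mathrm B\Sigma_{n+1}$. ∎

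## 5. The companion theorems

### 5.1. Models of $\mathrm I\Sigma_{n+2}$

For an end extension $K$ of $M$, write $K\models M\text{-}\mathrm I\Sigma_{n+1}$ if
$$K\models\sigma(0)\wedge\forall u{<}a\,(\sigma(u)\to\sigma(u+1))\to\forall u{<}a\,\sigma(u)$$
for all $a\in M$ and all $\Sigma_{n+1}$ formulas $\sigma$ with parameters in $K$.

The equivalence below is Sun's [12, §5], and the maximization in its proof follows [1, 12]. Our construction gives the last sentence with no extra work.

**Theorem 4.** *A countable $M\models\mathrm I\Delta_0$ satisfies $\mathrm I\Sigma_{n+2}$ if and only if it has a proper $\Sigma_{n+2}$-elementary end extension $K\models M\text{-}\mathrm I\Sigma_{n+1}$. In that case $K$ can be chosen to satisfy $\mathrm B\Sigma_{n+1}$ as well.*

*Proof.* Suppose $M\models\mathrm I\Sigma_{n+2}$, so that also $M\models\mathrm B\Sigma_{n+2}$. Let $\sigma(\bar x,u)$ be $\Sigma_{n+1}$, let $a\in M$, and let $X$ be a condition whose coordinates include $\bar x$. Regard each $t<2^a$ as a subset of $[0,a)$, and put
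$$X^t=\{\bar x\in X:\forall u{\in}t\ \sigma(\bar x,u)\}.$$

As $X$ is semilow, "$X^t$ is large" is $\Pi_{n+2}$ in $t$. It holds for $t=\emptyset$, so by $\mathrm I\Sigma_{n+2}$ it holds for a greatest $t<2^a$. None of the sets $X^{t\cup\{u\}}$ with $u<a$ and $u\notin t$ is large. By collection, as in Lemma 3(b), one $d$ bounds $x_0$ on all of them. So the condition $X^t\cap\{x_0>d\}$ forces
$$\forall u{<}a\,\bigl(\sigma(\bar x,u)\leftrightarrow u\in t\bigr).$$

Add this step, for every $\sigma$ and $a$, to the proof of Theorem 1. Then for $a\in M$, every subset of $[0,a)$ that is $\Sigma_{n+1}$-definable in $K$ is coded in $M$. Hence $K\models M\text{-}\mathrm I\Sigma_{n+1}$.

Conversely, let $K$ be an extension as in the statement, and fix $c\in K\setminus M$. By the Paris–Kirby theorem, $M\models\mathrm B\Sigma_{n+2}$. Consider $\psi(u)=\forall x\,\sigma(u,x)$ with $\sigma\in\Sigma_{n+1}$. By (F1), we may replace $\sigma$ by a $\Sigma_{n+1}$ equivalent of $\forall x'{\le}x\,\sigma(u,x')$. Then $\sigma$ is downward closed in $x$. This is a $\Pi_{n+2}$ fact, so it also holds in $K$.

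By elementarity, for all $u\in M$,
$$M\models\psi(u)\iff K\models\sigma(u,c).$$
So induction for $\psi$ in $M$ follows from $M\text{-}\mathrm I\Sigma_{n+1}$ in $K$. Thus $M\models\mathrm I\Pi_{n+2}$, which is equivalent to $\mathrm I\Sigma_{n+2}$. ∎

### 5.2. The second-order statement

Sun deduces Theorem 1 from the following result [12, §4]. We did not need it, but our construction also proves it.

**Theorem 5.** *Every countable $(M,\mathcal X)\models\mathrm{WKL}_0+\mathrm B\Sigma^0_2$ has a proper $\Sigma^0_2$-elementary end extension $(K,\mathcal X)\models\mathrm B\Sigma^0_1$.*

*Proof.* Add a predicate for each member of $\mathcal X$. Run Section 4 with $n=0$, taking the large $\Sigma^0_1$ sets as conditions. Fact (F1) holds in this language. The $\Sigma^0_1$ sets are semilow and are closed under the operations in (S). It remains to prove Lemma 2 for nonempty $X$, with "$\Sigma^0_1$" in place of "semilow". Here $\mathrm{WKL}_0$ is a hypothesis, so we can use a tree, as Sun does.

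Write $\pi=\forall z\,\theta$ with $\theta$ bounded, and enumerate $X$ by a function $j\mapsto\bar x^j$ in $\mathcal X$. Consider the coded sequences $\tau$ such that
$$\tau(j)<x^j_i\ \wedge\ \theta(\bar x^j,\tau(j),z)\qquad\text{for all } j,z<|\tau|.$$
They form a tree in $\mathcal X$ bounded by the function $j\mapsto x_i^j$. The tree has a node of each length: take the least suitable value at each position. In $\mathrm{WKL}_0$, every infinite bounded tree has a path [10, Lemma IV.1.4]. If $P\in\mathcal X$ is such a path, then $Y=\{(\bar x^j,P(j)):j\in M\}$ is a $\Sigma^0_1$ subset of $C$ with $\operatorname{pr}Y=X$. ∎

## References

1. P. Clote, Partition relations in arithmetic, in *Methods in Mathematical Logic*, Lecture Notes in Math. 1130, Springer, 1985, 32–68.
2. P. Clote and J. Krajíček, Open problems, in *Arithmetic, Proof Theory, and Computational Complexity*, Oxford Logic Guides 23, Oxford University Press, 1993.
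3. Ch. Cornaros and C. Dimitracopoulos, On two problems concerning end extensions, *Arch. Math. Logic* 47 (2008), 1–14.
4. P. Hájek, Interpretability and fragments of arithmetic, in *Arithmetic, Proof Theory, and Computational Complexity*, Oxford Logic Guides 23, Oxford University Press, 1993, 185–196.
5. P. Hájek and P. Pudlák, *Metamathematics of First-Order Arithmetic*, Springer, 1993.
6. C. G. Jockusch, Jr. and R. I. Soare, $\Pi^0_1$ classes and degrees of theories, *Trans. Amer. Math. Soc.* 173 (1972), 33–56.
7. M. Kaufmann, On existence of $\Sigma_n$ end extensions, in *Logic Year 1979–80*, Lecture Notes in Math. 859, Springer, 1981, 92–103.
8. Z. McKenzie, The set-theoretic Kaufmann–Clote question, arXiv:2507.01176, 2025.
9. J. B. Paris and L. A. S. Kirby, $\Sigma_n$-collection schemas in arithmetic, in *Logic Colloquium '77*, North-Holland, 1978, 199–209.
10. S. G. Simpson, *Subsystems of Second Order Arithmetic*, 2nd ed., Cambridge University Press, 2009.
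11. R. I. Soare, *Recursively Enumerable Sets and Degrees*, Springer, 1987.
12. M. Sun, The Kaufmann–Clote question on end extensions of models of arithmetic and the weak regularity principle, *J. Symbolic Logic*; arXiv:2409.03527, 2024. Section numbers refer to the arXiv version.
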